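\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,enumerate,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{observation}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tint}{\mathcal{T}^{\mathrm{int}}}
\newcommand{\PSh}{\mathsf{P}}
\newcommand{\Yo}{\mathsf{y}}
\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Comp}{\mathsf{Comp}}
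\newcommand{\Plex}{\mathsf{Plex}}
\newcommand{\Eqf}{\mathsf{Eqf}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\title[Computads for $(\infty,n)$-categories]{Computads for $(\infty,n)$-categories\\ through equifibered descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the computads that generate free $(\infty,n)$-categories form a presheaf $\infty$-category for every $n \leq \omega$, and that the free $(\infty,n)$-category functor is polynomial. For strict $n$-categories the first statement fails as soon as $n \geq 3$. We also show that a free $(\infty,n)$-category determines its generators up to a contractible choice, and that flagged $(\infty,n)$-categories with prescribed cells below dimension $n$ are the algebras for an $\infty$-operad. These results are deduced from a descent theorem for equifibered maps, which holds for the algebras of any polynomial monad on a presheaf $\infty$-category.
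\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Higher categories are often specified by generators: one starts with objects, attaches arrows between them, then attaches 2-cells between composites of these arrows, and so on. Such a system of generators is called a \emph{computad} \cite{Street} or \emph{polygraph} \cite{Burroni}. The aim of this paper is to determine the structure of computads for $(\infty,n)$-categories. We will show that in every dimension they are the presheaves on an $\infty$-category of cell shapes, and that the cells of a free $(\infty,n)$-category are given by a polynomial formula in its generators.

To put this in context, we recall what happens for strict $n$-categories. Carboni and Johnstone \cite{CJ} observed that $n$-computads are obtained from $(n-1)$-computads by Artin gluing, and that gluing preserves presheaf categories if the gluing functor preserves connected limits. This shows that strict $n$-computads are presheaves for $n \leq 2$. However, Makkai and Zawadowski \cite{MZ} proved that strict 3-computads are not even cartesian closed (see also \cite{Cheng}). The reason, analysed by Batanin \cite{Batanin}, is the Eckmann--Hilton argument. A set $K$ of endomorphisms of an identity 1-cell generates the free commutative monoid on $K$, and this functor of $K$ does not preserve pullbacks. The known remedies either exclude the offending generators \cite{HMZ,Henry}, or pass to algebraic weak categories in which each coherence is recorded as an explicit cell \cite{DFMRV}.

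The corresponding defect of operads disappears when sets are replaced by spaces. Gepner, Haugseng and Kock \cite{GHK} identified $\infty$-operads with \emph{analytic} monads, which are in particular cartesian, and Haugseng \cite{HauLawvere} showed that the monad attached to an $\infty$-operad in Lurie's sense is its free algebra monad on spaces. For instance, the free $\mathbb{E}_2$-monoid functor does preserve pullbacks. This removes the Eckmann--Hilton counterexample, but it does not settle the question for computads. For that we must control how the cells of a free $(\infty,n)$-category depend on the generators of all dimensions at once, and these cells are defined by iterated pushouts that are difficult to compute.

To state our results, write $D_k$ for the $k$-globe and $\partial D_k$ for its boundary. If $A$ is an $(\infty,n)$-category, put
\[ A_k := \Map(D_k,A), \qquad \Par_k(A) := \Map(\partial D_k, A).\]
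These are the spaces of $k$-cells and of parallel pairs of $(k-1)$-cells. A \emph{$0$-computad} is a space, which generates itself. An \emph{$n$-computad} is an $(n-1)$-computad $C$ together with a space $K$ of \emph{generators} and a map $K \to \Par_n(FC)$, and it generates the pushout
\[ F(C,K) := FC \amalg_{K \times \partial D_n} K \times D_n. \]
An $\omega$-computad is a compatible sequence of $n$-computads. We thus have an $\infty$-category $\Comp_n$ and a functor $F \colon \Comp_n \to \Cat_{(\infty,n)}$ for each $n \leq \omega$. Our main result is the following:

\begin{thmA}\label{thm:A}
Let $0 \leq n \leq \omega$, and let $T$ be the terminal $n$-computad.
\begin{enumerate}[(i)]
\item There is a small $\infty$-category $\Plex_n$ and an equivalence
\[ \Comp_n \simeq \Fun(\Plex_n^{\op}, \cS). \]
Each object of $\Plex_n$ has a finite dimension $k \leq n$, the objects of dimension $k$ form the $\infty$-groupoid $\Par_k(FT)$, and non-invertible morphisms raise dimension.
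\item The functor $F$ is a local right adjoint. In particular, it preserves weakly contractible limits, and there are computads $C_p$, indexed by the $k$-cells $p$ of $FT$, with natural equivalences
\[ (FC)_k \simeq \colim_{p \in (FT)_k} \Map_{\Comp_n}(C_p, C). \]
\item The classifying space of each $FC_p$ is contractible. If $c \in \Plex_n$ has dimension $k$, then the classifying space of $Fc$ is contractible, and that of its $(k-1)$-skeleton is $S^{k-1}$.
\end{enumerate}
\end{thmA}

Thus $(FT)_k$ is a moduli space of $k$-dimensional pasting diagrams, and a cell of $FC$ is exactly a pasting diagram together with a labelling of it by generators of $C$. No condition is imposed on the sources and targets of the generators.

To prove this we characterize maps of computads without mentioning generators. A functor $B' \to B$ is \emph{equifibered} if, for every cell of $B'$, each way of writing its image as a composite lifts uniquely to $B'$. Call an $(\infty,n)$-category \emph{free} if it is equivalent to some $FC$.

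\begin{thmA}\label{thm:B}
The functor $F$ identifies $\Comp_n$ with the subcategory of $\Cat_{(\infty,n)}$ that consists of the free $(\infty,n)$-categories and the equifibered functors. In particular, the space of presentations of a free $(\infty,n)$-category by a computad is contractible; the generators form the subspace of indecomposable cells. Moreover, if $B$ is free and $B' \to B$ is equifibered, then $B'$ is free.
\end{thmA}

Equifibered maps make sense for the Segal objects of any extendable algebraic pattern in the sense of Chu and Haugseng \cite{CH}, and hence for the algebras of any polynomial monad on a presheaf $\infty$-category. Examples include the algebras for an $\infty$-operad, and pinned $\infty$-operads themselves. Write $\Eqf(B)$ for the $\infty$-category of equifibered maps to $B$. The next result is what allows us to avoid computing any pushouts:

\begin{thmA}\label{thm:C}
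For the Segal objects of an extendable pattern, the functor $B \mapsto \Eqf(B)$ takes colimits to limits, and pullback along an equifibered map preserves colimits. If $B$ is a cell complex (Definition~\ref{defn:cell}), then $\Eqf(B)$ is a presheaf $\infty$-category.
\end{thmA}

Finally, we return to $\infty$-operads. Following \cite{AF}, by a \emph{flagged} $(\infty,n)$-category we mean a Segal $\Theta_n$-space that need not be complete. Combining Theorem~\ref{thm:C} with the main theorem of \cite{HauLawvere}, we get:

\begin{thmA}\label{thm:D}
Let $n \geq 1$ be finite and let $A$ be any flagged $(\infty,n-1)$-category. The flagged $(\infty,n)$-categories whose underlying flagged $(\infty,n-1)$-category is $A$ are the algebras in spaces for an $\infty$-operad $\cO_A$, pinned by $\Par_n(A)$. For $A = *$ this is $\mathbb{E}_n$.
\end{thmA}

Several ingredients have precedents. Equifibered maps of simplicial spaces are the culf maps of \cite{GKT}, studied further in \cite{HK}. The name is due to Barkan and Steinebrunner \cite{BS}, who proved the analogue of Theorem~\ref{thm:B} for $\mathbb{E}_\infty$-monoids. Stability of colimits under pullback is a form of Conduch\'e's exponentiability criterion; see \cite{AFfib} for $\infty$-categories and \cite{BLR} for patterns. For strict $\omega$-categories, Guetta \cite{Guetta} proved the analogue of the last sentence of Theorem~\ref{thm:B}, and the recovery of generators as indecomposable cells goes back to Makkai \cite{Makkai}. The gluing argument is that of \cite{CJ}, and the word \emph{plex} is taken from \cite{Henry}. The pasting theorems of \cite{HORR,Campion} show that certain loop-free computads generate strict categories. Our results apply to all computads, where this is false, and to our knowledge Theorems~\ref{thm:A} and~\ref{thm:B} are new for $(\infty,n)$-categories. We do not give a geometric model for $\Plex_n$.

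\subsubsection*{Overview}
In \S\ref{sec:descent} we study equifibered maps for a general pattern and prove Theorem~\ref{thm:C}. In \S\ref{sec:computads} we specialize to $\Theta$, identify computads over $C$ with equifibered functors to $FC$, and deduce Theorem~\ref{thm:A}. We work there with flagged categories. In \S\ref{sec:generators} we show that this makes no difference, as free flagged categories are complete, and then prove Theorem~\ref{thm:B}. Theorem~\ref{thm:D} is proved in \S\ref{sec:operads}.

\subsubsection*{Notation}
\begin{itemize}
\item We write $\cS$ for the $\infty$-category of spaces, $\PSh(\mathcal{J})$ for presheaves on $\mathcal{J}$, and $\Yo$ for the Yoneda embedding.
\item For a functor $f$ we denote restriction of presheaves by $f^*$, and its left and right adjoints by $f_!$ and $f_*$.
\item We take $\Cat_{(\infty,n)}$ to be the $\infty$-category of complete Segal $\Theta_n$-spaces \cite{Rezk}, where $\Theta_\omega = \Theta$.
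\end{itemize}

\section{Equifibered maps and descent}\label{sec:descent}

This section contains the proof of Theorem~\ref{thm:C}. We describe the equifibered maps to a free object in \S\ref{sec:patterns}, derive the descent theorem from this in \S\ref{sec:vk}, and apply it to cell complexes in \S\ref{sec:cells}.

\subsection{Patterns and free objects}\label{sec:patterns}

Since we work with presheaves, our patterns are the opposites of those of \cite{CH}.

\begin{defn}
A \emph{pattern} is a small $\infty$-category $\cT$ with a factorization system, in which every morphism is an \emph{active} morphism followed by an \emph{inert} one, together with a full subcategory $\cE$ of the wide subcategory $\Tint$ of inert morphisms. We denote the inclusions by
\[ \cE \xrightarrow{\ i\ } \Tint \xrightarrow{\ j\ } \cT. \]
A presheaf on $\Tint$ is \emph{Segal} if it lies in the image of the fully faithful functor $i_*$, and a presheaf $W$ on $\cT$ is Segal if $j^*W$ is. The pattern is \emph{admissible} if $j_!$ takes Segal presheaves to Segal presheaves.
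\end{defn}

Extendable patterns are admissible \cite[\S 8]{CH}, and admissibility is the only property we use. By \cite{CH}, the algebras for any polynomial monad on a presheaf $\infty$-category are the Segal presheaves for an extendable pattern. For an analytic monad, Haugseng \cite[\S 4]{HauLawvere} describes such a pattern structure on its Lawvere theory.

\begin{notation}
For the rest of this section $\cT$ is admissible. We write $\cC = \Seg(\cT)$ for the Segal presheaves, $L \colon \PSh(\cT) \to \cC$ for the localization, and $\cG = \PSh(\cE)$. The forgetful functor $U = i^*j^* \colon \cC \to \cG$ has the left adjoint $\Fr = j_!i_*$. The \emph{spine} of $t \in \cT$ is the map
\[ \Sp\, t := j_!i_!i^*\Yo(t) \to j_!\Yo(t) \simeq \Yo(t). \]
\end{notation}

\begin{defn}
A morphism $Z \to W$ in $\PSh(\cT)$ is
\begin{itemize}
\item \emph{equifibered} if $Z(t) \to Z(s) \times_{W(s)} W(t)$ is an equivalence for every active $s \to t$,
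\item \emph{relatively Segal} if it is right orthogonal to all spines,
\item \emph{anodyne} if it is left orthogonal to all relatively Segal maps.
\end{itemize}
A morphism $Y \to X$ in $\PSh(\Tint)$ is relatively Segal if $Y \to X \times_{i_*i^*X} i_*i^*Y$ is an equivalence.
\end{defn}

\begin{observation}\label{obs:segal}
We will use the following formal properties.
\begin{enumerate}[(a)]
\item The anodyne and relatively Segal maps form a factorization system, and the anodyne maps are the smallest saturated class containing the spines \cite[Proposition 5.5.5.7]{HTT}. The unit $W \to LW$ is anodyne, and $L$ inverts anodyne maps.
\item A map is relatively Segal if and only if its image under $j^*$ is. If $W$ is Segal, then $Z \to W$ is relatively Segal if and only if $Z$ is Segal.
\item The functor $i^*$ identifies the relatively Segal maps to $X \in \PSh(\Tint)$ with $\cG_{/i^*X}$. The inverse takes $M$ to $X \times_{i_*i^*X} i_*M$.
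\item By (c) and adjunction, a map inverted by $i^*$ is left orthogonal to the relatively Segal maps in $\PSh(\Tint)$. Hence $j_!$ takes it to an anodyne map.
\end{enumerate}
\end{observation}

\begin{lemma}\label{lem:free}
Let $X \in \PSh(\Tint)$.
\begin{enumerate}[(i)]
\item The functor $j_!$ preserves pullbacks.
\item It identifies $\PSh(\Tint)_{/X}$ with the full subcategory of $\PSh(\cT)_{/j_!X}$ spanned by the equifibered maps. The inverse is $Z \mapsto X \times_{j^*j_!X} j^*Z$.
\item A map $Y \to X$ is relatively Segal if and only if $j_!Y \to j_!X$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Act(t)$ be the $\infty$-groupoid of active maps out of $t$. By the factorization system it is cofinal in the diagram for the left Kan extension, so that
\begin{equation}\label{eq:jshriek}
(j_!X)(t) \simeq \colim_{(t \to t') \in \Act(t)} X(t').
\end{equation}
Colimits of spaces indexed by an $\infty$-groupoid commute with pullbacks, which gives (i).

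Write points of \eqref{eq:jshriek} as pairs $(a \colon t \to t', x)$. The unit takes $x$ to $(\id,x)$, and restriction along an active map $b$ takes $(a,x)$ to $(ab,x)$. For $Y \to X$, the fibre of $j_!Y \to j_!X$ at $(a,x)$ is the fibre of $Y(t') \to X(t')$ at $x$. It follows that $j_!Y \to j_!X$ is equifibered and that $Y \simeq X \times_{j^*j_!X} j^*j_!Y$.

Conversely, let $Z \to j_!X$ be equifibered and put $Y = X \times_{j^*j_!X} j^*Z$. The counit $j_!Y \to Z$ is an equivalence on the fibres over the points $(\id,x)$. Since $(a,x)$ is the restriction of $(\id,x)$ along $a$, and both sides are equifibered, it is an equivalence on all fibres. This proves (ii).

For (iii), note that $Y \to X$ is a pullback of $j^*j_!Y \to j^*j_!X$, which gives one direction. If $Y \to X$ is relatively Segal, then it is a pullback of a map between Segal presheaves. By (i) and admissibility the same holds for $j_!Y \to j_!X$, which is therefore relatively Segal.
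\end{proof}

\subsection{Descent}\label{sec:vk}

We now transfer descent from the $\infty$-topos $\PSh(\cT)$ to its localization $\cC$.

\begin{propn}\label{propn:basechange}
The pullback of an anodyne map along an equifibered map is anodyne.
\end{propn}

\begin{proof}
Consider the maps $W \to W'$ whose pullback along every equifibered $Z \to W'$ is anodyne. Colimits of presheaves are universal and equifibered maps are stable under pullback. This class is therefore closed under composition, under pushouts, and under colimits in the arrow category. (For the last point, the pullback of $\colim_\alpha u_\alpha$ along $Z$ is the colimit of the pullbacks of the maps $u_\alpha \colon W_\alpha \to W'_\alpha$ along $Z \times_{W'} W'_\alpha$.)

It thus suffices to consider a spine. By Lemma~\ref{lem:free}, an equifibered map to $\Yo(t)$ has the form $j_!Y \to j_!\Yo(t)$, and the pullback of the spine along it is the image under $j_!$ of
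\[ i_!i^*\Yo(t) \times_{\Yo(t)} Y \to Y. \]
This map is inverted by $i^*$, so Observation~\ref{obs:segal}(d) applies.
\end{proof}

\begin{thm}\label{thm:descent}
For $B \in \cC$, let $\Eqf(B) \subseteq \cC_{/B}$ be the full subcategory of equifibered maps, regarded as a contravariant functor of $B$ by pullback.
\begin{enumerate}[(i)]
\item The functor $\Eqf$ takes small colimits in $\cC$ to limits of $\infty$-categories.
\item If $B' \to B$ is equifibered, then pullback $\cC_{/B} \to \cC_{/B'}$ preserves small colimits.
\item For $M \in \cG$, the functor $\Fr \colon \cG_{/M} \to \Eqf(\Fr M)$ is an equivalence, with inverse $B' \mapsto M \times_{U\Fr M} UB'$.
\item The inclusion $\Eqf(B) \subseteq \cC_{/B}$ has a left adjoint.
\end{enumerate}
\end{thm}

\begin{proof}
For an arbitrary presheaf $W$, let $\Eqf(W)$ consist of the maps to $W$ that are both equifibered and relatively Segal. This agrees with the given definition when $W$ is Segal. Both conditions express right orthogonality against maps with representable target, so they can be checked after pullback to representables. By descent in $\PSh(\cT)$ \cite[Theorem 6.1.3.9]{HTT}, the functor $\Eqf$ therefore takes colimits of presheaves to limits.

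Lemma~\ref{lem:free} and Observation~\ref{obs:segal}(c) give an equivalence $\Eqf(j_!X) \simeq \cG_{/i^*X}$, compatible with pullback in $X$. For $X = i_*M$ this is (iii). It also shows that $\Eqf$ inverts the spines. The maps inverted by $\Eqf$ form a saturated class, so $\Eqf(LW) \simeq \Eqf(W)$ for all $W$. A colimit in $\cC$ is $L$ applied to the colimit of presheaves, and (i) follows.

For (ii), consider a diagram in $\cC_{/B}$ whose colimit as a presheaf is $W$. The colimit as a presheaf of the pulled-back diagram is $W \times_B B'$. The map $W \times_B B' \to LW \times_B B'$ is a pullback of $W \to LW$ along an equifibered map, so it is anodyne by Proposition~\ref{propn:basechange}. Its target is Segal, and is therefore the colimit in $\cC$.

Finally, the equifibered maps in the presentable $\infty$-category $\cC$ are defined by right orthogonality against a set of maps. They are thus the right class of a factorization system, which gives (iv).
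\end{proof}

\begin{remark}
Part (i) says that equifibered maps are classified by a large Segal object. For $\cT = \Delta$ this recovers the familiar description of discrete Conduch\'e functors as functors to spans. For $\cT = \Theta$, part (iii) shows that the cells of the classifier are iterated spans of spaces, as in \cite{HauSpans}.
\end{remark}

\subsection{Cell complexes}\label{sec:cells}

We next show that attaching cells to $A$ changes $\Eqf(A)$ by an Artin gluing.

\begin{defn}\label{defn:cell}
An object of $\cC$ is a \emph{cell complex} if it is obtained from the initial object by a transfinite composite of pushouts of maps $\Fr M^0 \to \Fr M$, where $M^0 \to M$ is a monomorphism in $\cG$. The attaching maps are arbitrary.
\end{defn}

\begin{notation}
Let $M^0 \to M$ be a monomorphism, and let $B = A \amalg_{\Fr M^0} \Fr M$. The $\infty$-category of elements $\mathcal{J}^0 = \cE_{/M^0}$ is a sieve in $\mathcal{J} = \cE_{/M}$. We write $\mathcal{J}^1$ for the complementary full subcategory, and define $R$ as the composite
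\[ \Eqf(A) \to \cG_{/M^0} \simeq \PSh(\mathcal{J}^0) \to \PSh(\mathcal{J}) \to \PSh(\mathcal{J}^1) \]
of $A' \mapsto M^0 \times_{UA} UA'$, right Kan extension, and restriction.
\end{notation}

\begin{propn}\label{propn:glue}
For $B' \in \Eqf(B)$, put $A' = A \times_B B'$ and $N = M \times_{UB} UB'$, and let $N^0 = M^0 \times_M N$.
\begin{enumerate}[(i)]
\item The canonical map $A' \amalg_{\Fr N^0} \Fr N \to B'$ is an equivalence.
\item The functor $B' \mapsto (A', N|_{\mathcal{J}^1})$ is an equivalence from $\Eqf(B)$ to the comma $\infty$-category of objects $A' \in \Eqf(A)$ and $X \in \PSh(\mathcal{J}^1)$ with a map $X \to RA'$.
\end{enumerate}
\end{propn}

\begin{proof}
By Theorem~\ref{thm:descent}(iii), the pullbacks of $B'$ to $\Fr M$ and $\Fr M^0$ are $\Fr N$ and $\Fr N^0$. Part (i) therefore follows from Theorem~\ref{thm:descent}(ii), while Theorem~\ref{thm:descent}(i) gives
\[ \Eqf(B) \simeq \Eqf(A) \times_{\PSh(\mathcal{J}^0)} \PSh(\mathcal{J}). \]
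Since $\mathcal{J}^0$ is a sieve, a presheaf on $\mathcal{J}$ amounts to a presheaf on $\mathcal{J}^0$, a presheaf on $\mathcal{J}^1$, and a map from the second to the restricted right Kan extension of the first. (This is the usual recollement, cf.\ \cite[\S A.8]{HA}.) This gives (ii).
\end{proof}

The following completes the proof of Theorem~\ref{thm:C}.

\begin{thm}\label{thm:cell}
Let $B$ be a cell complex, with stages $B_\alpha$ and monomorphisms $M^0_\alpha \to M_\alpha$. For $t \in \cE$ and a point $m \in M_\alpha(t)$ outside $M^0_\alpha(t)$, let $\ev_m \colon \Eqf(B) \to \cS$ take $B'$ to the fibre of $B'(t) \to B(t)$ at the image of $m$. Each $\ev_m$ is corepresented by an object $c_m$, and $\Eqf(B)$ is the $\infty$-category of presheaves on the full subcategory spanned by these objects.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:descent}(iv), the $\infty$-category $\Eqf(B)$ is cocomplete, and $\ev_m$ is corepresented by the reflection of $\Fr(\Yo t) \to B$. A cocomplete $\infty$-category with a small set of jointly conservative objects, whose corepresented functors preserve colimits, is the $\infty$-category of presheaves on these objects \cite[Lemma 3.3.11]{GHK}. It thus suffices to show that the functors $\ev_m$ preserve colimits and are jointly conservative.

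We prove this for each $B_\beta$ by transfinite induction, together with the statement that $\Eqf(B_\beta) \to \Eqf(B_\alpha)$ preserves colimits for $\alpha \leq \beta$. At a successor stage we use Proposition~\ref{propn:glue}(ii). The two projections $(X \to RA') \mapsto A'$ and $(X \to RA') \mapsto X$ preserve colimits and are jointly conservative, and the new functors $\ev_m$ are the evaluations of $X$. At a limit stage, including $\beta = 0$, we have $\Eqf(B_\beta) \simeq \lim_{\alpha<\beta} \Eqf(B_\alpha)$. The transition functors preserve colimits, so colimits and equivalences in this limit are detected by the projections.
\end{proof}

\section{Computads and their shapes}\label{sec:computads}

We now take $\cT$ to be Joyal's category $\Theta$. After collecting some facts about Segal $\Theta$-spaces in \S\ref{sec:theta}, we compare computads with equifibered functors in \S\ref{sec:compeqf} and prove Theorem~\ref{thm:A} in \S\ref{sec:shapes}.

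\subsection{Segal $\Theta$-spaces}\label{sec:theta}

We use the description of $\Theta$ from \cite{Berger}. An object $\theta$ is a finite planar rooted tree. It determines a globular set $G_\theta$, whose maximal $k$-cells correspond to the leaves of height $k$, and the morphisms of $\Theta$ are the functors between the free strict $\omega$-categories on these. The inert morphisms are those induced by maps of globular sets, and $\cE$ consists of the globes $D_k$, which are the linear trees. Thus $\cG$ is the $\infty$-category of globular spaces.

The full subcategory $\Theta_n$ consists of the trees of height at most $n$. An active map out of an object of $\Theta_n$ has its target in $\Theta_n$. For finite $n$ the pattern $\Theta_n$ is extendable \cite[\S 8]{CH} (see also \cite{HauTheta}), and by \eqref{eq:jshriek} it follows that $\Theta$ is admissible too.

\begin{notation}
From now on $\cC = \Seg(\Theta)$. Let $G_k$ be the globular set represented by $D_k$ and $\partial G_k$ its boundary, so that $D_k = \Fr\, G_k$ and $\partial D_k = \Fr\, \partial G_k$. For a presheaf $X$ we write $X_k = X(D_k)$ and
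\[ X(\Sp\,\theta) = \Map(\Sp\,\theta,X) \simeq \Map_{\cG}(G_\theta, UX). \]
A $k$-cell is an \emph{identity} if it lies in the image of the degeneracy $X_{k-1} \to X_k$. Every $\theta \in \Theta_n$ receives a unique active map from $D_n$, and the restriction of $\sigma \in X(\theta)$ along it is the \emph{composite} of $\sigma$. By an \emph{$n$-cell of $\theta$} we mean an $n$-cell of $G_\theta$.
\end{notation}

\begin{lemma}\label{lem:leaf}
Let $f$ be a leaf of $\theta$ of height $k \geq 1$, and let $\theta \to \theta'$ be the degeneracy that deletes $f$. For every presheaf $X$ we have
\[ X(\Sp\,\theta') \simeq X(\Sp\,\theta) \times_{X_k} X_{k-1}, \]
where the map to $X_k$ is evaluation at $f$.
\end{lemma}

\begin{proof}
Let $H$ be $G_\theta$ with the maximal cell $f$ removed. The boundary of $f$ is a monomorphism $\partial G_k \to H$. Hence $G_\theta = H \amalg_{\partial G_k} G_k$ and $G_{\theta'} = H \amalg_{\partial G_k} G_{k-1}$ are pushouts of globular spaces. Both sides are therefore $\Map(H,UX) \times_{\Map(\partial G_k,UX)} X_{k-1}$.
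\end{proof}

\begin{lemma}\label{lem:restrict}
Restriction $\cC \to \Seg(\Theta_n)$ preserves colimits. Its left adjoint is fully faithful, and its image consists of the \emph{$n$-skeletal} objects, meaning those for which $X_{k-1} \to X_k$ is an equivalence for all $k>n$.
\end{lemma}

\begin{proof}
Restriction of presheaves to $\Theta_n$ commutes with $i^*$, and with $j_!$ by \eqref{eq:jshriek}. By Observation~\ref{obs:segal}(d) it takes spines to anodyne maps. As it preserves colimits of presheaves, it preserves all anodyne maps. It also preserves Segal objects, so it commutes with $L$. This gives the first claim.

The inclusion $\Theta_n \to \Theta$ has a left adjoint $\tau$, which deletes the vertices of height greater than $n$. Left Kan extension from $\Theta_n$ is therefore the fully faithful functor $\tau^*$. Lemma~\ref{lem:leaf} shows that $\tau^*$ preserves Segal objects, and that an $n$-skeletal Segal object satisfies $X(\tau\theta) \simeq X(\theta)$.
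\end{proof}

\subsection{Computads as equifibered functors}\label{sec:compeqf}

For $A \in \cC$ and a map of spaces $K \to \Par_n(A)$, we denote by $A[K]$ the pushout $A \amalg_{K \times \partial D_n} K \times D_n$ in $\cC$. Here $K \times D_n = \Fr(K \times G_n)$ is the colimit of the constant $K$-indexed diagram, and similarly for $\partial D_n$.

\begin{defn}
Let $\Comp_{-1}$ be the terminal $\infty$-category, with $F(*) = \emptyset$. Inductively, let $\Comp_n$ be the comma $\infty$-category of pairs $(C, K \to \Par_n(FC))$ with $C \in \Comp_{n-1}$ and $K \in \cS$, and put $F(C,K) = (FC)[K]$. Let $\Comp_\omega = \lim_n \Comp_n$, with $FC = \colim_n FC_{\leq n}$. We write $K_k(C)$ for the space of $k$-dimensional generators of $C$, and identify $n$-computads with $\omega$-computads that have no generators above dimension $n$.
\end{defn}

\begin{observation}\label{obs:skeleta}
The map $\partial D_n \to D_n$ restricts to an equivalence on $\Theta_{n-1}$, so by Lemma~\ref{lem:restrict} the same holds for $A \to A[K]$. The same lemma shows that $FC_{\leq n}$ is $n$-skeletal. Hence $(FC)_n \simeq (FC_{\leq n})_n$, and the degeneracy $(FC)_{n-1} \to (FC)_n$ is the map on $n$-cells induced by $FC_{\leq n-1} \to FC$.
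\end{observation}

\begin{propn}\label{propn:attach}
Let $B = A[K]$ for any $A \in \cC$ and $K \to \Par_n(A)$. The functor
\[ B' \mapsto (A',K') = (A \times_B B',\ K \times_{B_n} B'_n) \]
is an equivalence from $\Eqf(B)$ to the $\infty$-category of pairs that consist of $A' \in \Eqf(A)$ and a map $K' \to K \times_{\Par_n(A)} \Par_n(A')$. Its inverse is $(A',K') \mapsto A'[K']$.
\end{propn}

\begin{proof}
We apply Proposition~\ref{propn:glue} to the monomorphism $K \times \partial G_n \to K \times G_n$. Here $\mathcal{J}^1$ is the $\infty$-groupoid $K$. The value of $RA'$ at a point of $K$ is the space of lifts to $UA'$ of the corresponding map $\partial G_n \to UA$. Thus $RA'$ is $K \times_{\Par_n(A)} \Par_n(A')$, and the first claim follows.

In the notation of that proposition, $N$ agrees with $N^0$ outside dimension $n$, and has $K'$ as its space of $n$-cells. So $N \simeq N^0 \amalg_{K' \times \partial G_n} K' \times G_n$. Proposition~\ref{propn:glue}(i) now says that the natural map $A'[K'] \to B'$ is an equivalence, which identifies the inverse.
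\end{proof}

\begin{thm}\label{thm:slice}
The functor $F$ takes maps of computads to equifibered maps, and for every computad $C$ it induces an equivalence
\[ (\Comp_\omega)_{/C} \xrightarrow{\ \sim\ } \Eqf(FC). \]
\end{thm}

\begin{proof}
We first treat $n$-computads by induction, starting from $\Eqf(\emptyset) \simeq *$. A computad over the $n$-computad $(C,K)$ consists of a map $C' \to C$ of $(n-1)$-computads and a map
\[ K' \to K \times_{\Par_n(FC)} \Par_n(FC'). \]
By the inductive hypothesis, $(C',K') \mapsto (FC',K')$ is an equivalence onto the $\infty$-category of pairs in Proposition~\ref{propn:attach}. Composing it with $(A',K') \mapsto A'[K']$ gives $F$, which completes the induction.

Proposition~\ref{propn:attach} also shows that $FC'_{\leq n-1}$ is the pullback of $FC'_{\leq n}$ to $FC_{\leq n-1}$ for every map $C' \to C$. For an $\omega$-computad $C$ we therefore get an equivalence $(\Comp_\omega)_{/C} \simeq \lim_n \Eqf(FC_{\leq n})$. By Theorem~\ref{thm:descent}(i) and (ii), taking colimits identifies this limit with $\Eqf(FC)$.
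\end{proof}

\subsection{The $\infty$-category of shapes}\label{sec:shapes}

Fix $n \leq \omega$. The terminal $n$-computad $T$ is obtained by taking $K_k(T) = \Par_k(FT_{\leq k-1})$ for all finite $k \leq n$, with the identity as attaching map. Note that $\Par_k(FT_{\leq k-1}) \simeq \Par_k(FT)$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorems~\ref{thm:slice} and~\ref{thm:descent}(iv), the functor $F \colon (\Comp_n)_{/C} \to \cC_{/FC}$ has a left adjoint for every $C$. So $F$ is a local right adjoint. Take $C = T$, and let $C_p$ be the value of the left adjoint on a map $p \colon X \to FT$. Then $\Map(C_p,C)$ is the fibre of $\Map(X,FC) \to \Map(X,FT)$ at $p$. For $X = D_k$ this gives (ii).

For (i), we have $\Comp_n \simeq \Eqf(FT)$, and $FT$ is a cell complex. By Theorem~\ref{thm:cell} and Proposition~\ref{propn:attach}, the $\infty$-category $\Comp_n$ consists of the presheaves on a full subcategory $\Plex_n$. Its objects $c_q$ are indexed by the points $q \in K_k(T)$, and
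\begin{equation}\label{eq:plex}
\Map(c_q,C) \simeq K_k(C) \times_{K_k(T)} \{q\}.
\end{equation}
To describe $c_q$, apply the left adjoint above to $q \colon \partial D_k \to FT_{\leq k-1}$. This gives a $(k-1)$-computad $\partial c_q$ and a unit map $\partial D_k \to F\partial c_q$. The $k$-computad obtained by attaching a single generator along this map satisfies \eqref{eq:plex}, and so it is $c_q$. It follows from \eqref{eq:plex} that $\Map(c_q,c_{q'})$ is empty if $q'$ has smaller dimension than $q$, and is the space of paths from $q$ to $q'$ in $K_k(T)$ if both have dimension $k$. This proves (i).

For (iii), recall that the classifying space functor $|-| \colon \cC \to \cS$ is left adjoint to the inclusion of constant presheaves. Any map of constant presheaves is equifibered. Each unit $X \to FC_p$ is left orthogonal to the equifibered maps, by the construction in Theorem~\ref{thm:descent}(iv). Hence $|X| \to |FC_p|$ is left orthogonal to all maps of spaces, and so is an equivalence. For $X = D_k$ we get $|FC_p| \simeq *$. For $X = \partial D_k$ we get $|F\partial c_q| \simeq |\partial D_k| \simeq S^{k-1}$, and then $|Fc_q| \simeq |D_k| \simeq *$ by taking pushouts.
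\end{proof}

\begin{cor}\label{cor:trunc}
Let $C' \to C$ be a map of computads such that each map $K_k(C') \to K_k(C)$ is $m$-truncated. Then each map $(FC')_k \to (FC)_k$ is $m$-truncated.
\end{cor}

\begin{proof}
By \eqref{eq:plex}, the map $C' \to C$ is an $m$-truncated map of presheaves. Functors that preserve pullbacks preserve $m$-truncated maps.
\end{proof}

For $m = 0$ this extends any pasting theorem. If $C$ and $C'$ have sets of generators and $FC$ is a strict category, then so is $FC'$ whenever there is a map $C' \to C$.

\section{Generators of free $(\infty,n)$-categories}\label{sec:generators}

Theorem~\ref{thm:slice} does not yet exclude the possibility that an object of $\cC$ has several presentations. To rule this out we show that the generators can be recovered from $FC$. We count generators in \S\ref{sec:weights}, identify them with the indecomposable cells in \S\ref{sec:indec}, and prove Theorem~\ref{thm:B} in \S\ref{sec:unique}.

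\subsection{Weights and completeness}\label{sec:weights}

\begin{notation}\label{not:P}
Fix a computad $C$ and a finite $n \geq 1$. We restrict all presheaves to $\Theta_n$, and put
\[ A = FC_{\leq n-1}, \qquad K = K_n(C), \qquad B = FC. \]
Let $P$ be the pushout $A \amalg_{K \times \partial D_n} K \times D_n$ formed in $\PSh(\Theta_n)$. By Lemma~\ref{lem:restrict} we have $B \simeq LP$, so $P \to B$ is anodyne. We call an $n$-cell of $B$ a \emph{generator} if it lies in a component in the image of $K \to B_n$.
\end{notation}

\begin{lemma}\label{lem:induction}
Consider a property of the components of $B_n$ that holds for identities and generators. Suppose that it holds for the composite of $\sigma \in B(\theta)$ whenever it holds for $\sigma(e)$ for all $n$-cells $e$ of $\theta$. Then it holds for all $n$-cells of $B$.
\end{lemma}

\begin{proof}
Let $B'(\theta) \subseteq B(\theta)$ consist of those $\sigma$ whose restrictions along all maps $D_n \to \theta$ have the property. This is a subpresheaf through which $P \to B$ factors. Each map $D_n \to \theta$ is an active map followed by an inert one, so $\sigma$ lies in $B'(\theta)$ as soon as all $\sigma(e)$ have the property. Hence $B'$ is Segal. The monomorphism $B' \to B \simeq LP$ then has a section, and so is an equivalence.
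\end{proof}

\begin{defn}
Consider the strict $n$-category with one cell in each dimension below $n$, whose $n$-cells are the free commutative monoid $\mathbb{N}[\pi_0K]$. There is a functor from $B$ to this that takes $A$ to the point and each $g \in K$ to its class $[g]$. Its effect on $n$-cells is the \emph{weight}
\[ w_n \colon B_n \to \mathbb{N}[\pi_0K]. \]
The weight of the composite of $\sigma \in B(\theta)$ is the sum of the weights $w_n(\sigma(e))$ over the $n$-cells $e$ of $\theta$. We write $|w_n(b)| \in \mathbb{N}$ for the sum of the coefficients of $w_n(b)$.
\end{defn}

\begin{lemma}\label{lem:weightzero}
The degeneracy $B_{n-1} \to B_n$ is a monomorphism, and its image consists of the cells of weight zero.
\end{lemma}

\begin{proof}
The first claim follows from Observation~\ref{obs:skeleta} and Corollary~\ref{cor:trunc}, applied to $C_{\leq n-1} \to C$ with $m=-1$. Identities have weight zero. For the converse, we apply Lemma~\ref{lem:induction} to the property of being an identity or having non-zero weight. Suppose all $\sigma(e)$ have this property and the composite of $\sigma$ has weight zero. Then every $\sigma(e)$ is an identity. By Lemma~\ref{lem:leaf}, the diagram $\sigma$ factors through the degeneracy that deletes all leaves of height $n$, so its composite is an identity.
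\end{proof}

\begin{cor}\label{cor:complete}
For every computad $C$, the Segal $\Theta$-space $FC$ is complete.
\end{cor}

\begin{proof}
Completeness means that for each $n \geq 1$ the degeneracy $B_{n-1} \to B_n$ is an equivalence onto the components of invertible $n$-cells \cite{Rezk}. An invertible cell has weight zero, since weights are additive and $\mathbb{N}[\pi_0K]$ has no non-trivial units. Now apply Lemma~\ref{lem:weightzero}.
\end{proof}

The objects $K \times D_n$ and $K \times \partial D_n$ are themselves generated by computads. So all objects in the colimits defining $FC$ are complete, and these are also colimits in $\Cat_{(\infty,n)}$ when $C$ is an $n$-computad. The definitions in \S\ref{sec:compeqf} thus agree with those in the introduction.

\subsection{Indecomposable cells}\label{sec:indec}

For an $n$-cell $e$ of $\theta \in \Theta_n$, let $\pi_e \colon \theta \to D_n$ be the degeneracy that deletes, one leaf at a time, all vertices not on the path from the root to $e$.

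\begin{defn}
An $n$-cell $b$ is \emph{indecomposable} if it is not an identity, and every $\sigma \in B(\theta)$ with $\theta \in \Theta_n$ and composite $b$ is equivalent to $b \circ \pi_e$ for some $e$.
\end{defn}

We need to measure how much a cell has been whiskered. Write $s_kb$ for the $k$-dimensional source of an $n$-cell $b$, and put
\[ v(b) = \big(|w_{n-1}(s_{n-1}b)|, \ldots, |w_1(s_1b)|\big) \in \mathbb{N}^{n-1}. \]
We order these tuples lexicographically.

\begin{lemma}\label{lem:whisker}
Suppose the composite $b$ of $\sigma \in B(\theta)$ has $|w_n(b)| = 1$, and let $e$ be the unique $n$-cell of $\theta$ for which $\sigma(e)$ has non-zero weight. Then either $\sigma \simeq \sigma(e) \circ \pi_e$, or $v(b) > v(\sigma(e))$.
\end{lemma}

\begin{proof}
If $\sigma$ takes a leaf other than $e$ to an identity, then by Lemma~\ref{lem:leaf} we can delete this leaf without changing $b$ or $\sigma(e)$. We repeat this as long as possible. If we reach $D_n$, then $\sigma \simeq \sigma(e) \circ \pi_e$.

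Otherwise we may assume that $\theta$ has leaves other than $e$, and that none of them is taken to an identity. Let $d$ be the greatest height of such a leaf. Then $1 \leq d < n$ by Lemma~\ref{lem:weightzero}. The cell $s_kb$ is the composite of the restriction of $\sigma$ to the $k$-dimensional source of $\theta$, whose $k$-cells correspond to the vertices of height $k$. For $d<k<n$ the only such cell is $s_ke$, so $w_k(s_kb) = w_k(s_k\sigma(e))$. For $k = d$ these cells are $s_de$ and the leaves of height $d$. The latter have non-zero weight, by Lemma~\ref{lem:weightzero} in dimension $d$. Hence $|w_d(s_db)| > |w_d(s_d\sigma(e))|$.
\end{proof}

\begin{propn}\label{propn:indec}
An $n$-cell of $B$ is a generator if and only if it is indecomposable.
\end{propn}

\begin{proof}
We first claim that every $n$-cell $b$ satisfies the following:
\begin{equation}\label{eq:star}
\text{if } w_n(b) = [g] \text{ with } g \in K, \text{ then } b \simeq g \text{ or } v(b) > v(g).
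\end{equation}
This holds for identities and generators. Suppose $b$ has weight $[g]$ and is the composite of a diagram $\sigma$ whose $n$-cells satisfy \eqref{eq:star}. With $e$ as in Lemma~\ref{lem:whisker}, either $b \simeq \sigma(e)$, or $v(b) > v(\sigma(e)) \geq v(g)$. In both cases $b$ satisfies \eqref{eq:star}, and the claim follows from Lemma~\ref{lem:induction}.

Now let $g$ be a generator. It has non-zero weight, so it is not an identity. If $\sigma$ has composite $g$, then $v(\sigma(e)) \geq v(g)$ by \eqref{eq:star}. This excludes the second alternative in Lemma~\ref{lem:whisker}. So $\sigma \simeq \sigma(e) \circ \pi_e$, and taking composites gives $\sigma(e) \simeq g$. Thus $g$ is indecomposable.

For the converse, apply Lemma~\ref{lem:induction} to the property ``if $b$ is indecomposable, then it is a generator''. It passes to composites because an indecomposable composite of $\sigma$ is equivalent to some $\sigma(e)$.
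\end{proof}

This only identifies the components that contain generators. To determine their homotopy types we use Proposition~\ref{propn:basechange} again, this time for a map whose source need not be Segal.

\begin{propn}\label{propn:mono}
The map $P \to B$ is a monomorphism. In particular, $K \to B_n$ is an equivalence onto the subspace of indecomposable cells.
\end{propn}

\begin{proof}
The maps $\theta \to D_n$ that do not factor through $\partial D_n$ are precisely the degeneracies $\pi_e$. Therefore
\begin{equation}\label{eq:P}
P(\theta) \simeq A(\theta) \amalg \coprod_{e} K,
\end{equation}
where $e$ runs over the $n$-cells of $\theta$, and the point $g$ of the summand indexed by $e$ is $g \circ \pi_e$. In particular, $P_k \simeq B_k$ for $k<n$ and $P_n \simeq B_{n-1} \amalg K$. By Lemma~\ref{lem:weightzero}, the degeneracies $P_{k-1} \to P_k$ are monomorphisms, and a cell of $P$ is an identity if its image in $B$ is one.

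Let $Y \subseteq B$ be the image of $P$. We show that $P \to Y$ is both anodyne and relatively Segal, and hence an equivalence.

For the first property it suffices by Proposition~\ref{propn:basechange} to show that $Y \to B$ is equifibered, since $P \to Y$ is the pullback of $P \to B$ along this monomorphism. Restriction along an active map preserves composites. So we need only check that $\sigma \in B(\theta)$ lies in $Y(\theta)$ if its composite $b$ lies in $Y_n$. If $b$ is an identity, then every $\sigma(e)$ has weight zero, and $\sigma$ comes from $A(\theta)$. If $b$ is a generator, then $\sigma \simeq b \circ \pi_e$ by Proposition~\ref{propn:indec}.

For the second property, note that $Y(\theta)$ and $Y(\Sp\,\theta)$ are both subspaces of $B(\theta) \simeq B(\Sp\,\theta)$. We must therefore show that $P(\theta) \to P(\Sp\,\theta)$ is a monomorphism, whose image contains every $\rho$ that maps to $Y(\theta)$.

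The space $P(\Sp\,\theta)$ is a disjoint union, indexed by the set $S$ of $n$-cells of $\theta$ that are sent to $K \subseteq P_n$. The summand with $S = \emptyset$ is $A(\Sp\,\theta) \simeq A(\theta)$. Repeated use of Lemma~\ref{lem:leaf} shows that $\pi_e^* \colon P_n \to P(\Sp\,\theta)$ is a monomorphism. It takes $K$ into the summand with $S = \{e\}$. By \eqref{eq:P}, the map $P(\theta) \to P(\Sp\,\theta)$ is thus a monomorphism.

Now suppose $\rho \in P(\Sp\,\theta)$ maps to $\sigma \in Y(\theta)$. If $\sigma$ comes from $A(\theta)$, then all its $n$-cells have weight zero, so $\rho$ lies in the summand with $S = \emptyset$. Otherwise $\sigma \simeq g \circ \pi_e$ for a generator $g$. Then $\sigma$ takes the first leaf deleted by $\pi_e$ to an identity, and hence so does $\rho$. By Lemma~\ref{lem:leaf}, both $\rho$ and $\sigma$ descend uniquely along the deletion of this leaf. Continuing in this way, we find that $\rho$ lies in the image of $\pi_e^*$. In both cases $\rho$ comes from $P(\theta)$.
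\end{proof}

\subsection{Uniqueness of presentations}\label{sec:unique}

We can now identify the maps of computads among all functors.

\begin{propn}\label{propn:faithful}
For computads $C$ and $C'$, the map $\Map(C,C') \to \Map(FC,FC')$ is a monomorphism. The following are equivalent for a functor $\phi \colon FC \to FC'$:
\begin{enumerate}[(1)]
\item $\phi$ comes from a map of computads,
\item $\phi$ is equifibered,
\item $\phi$ takes generators to generators in every dimension.
\end{enumerate}
\end{propn}

\begin{proof}
Put $K = K_n(C)$ and $Q = \Par_n(FC')$. By the definitions and Observation~\ref{obs:skeleta},
\begin{align*}
\Map(C_{\leq n},C') &\simeq \Map(C_{\leq n-1},C') \times_{\Map(K,Q)} \Map(K,K_n(C')),\\
\Map(FC_{\leq n},FC') &\simeq \Map(FC_{\leq n-1},FC') \times_{\Map(K,Q)} \Map(K,(FC')_n).
\end{align*}
The map $K_n(C') \to (FC')_n$ is a monomorphism by Proposition~\ref{propn:mono}, and an equivalence if $n=0$. Induction on $n$ and passage to the limit give the first claim, and also the equivalence of (1) and (3).

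Theorem~\ref{thm:slice} shows that (1) implies (2). Suppose $\phi$ is equifibered, and let $b$ be an indecomposable $n$-cell. Then $\phi(b)$ is not an identity, since $D_n \to D_{n-1}$ is active. Any diagram with composite $\phi(b)$ lifts to one with composite $b$, and is therefore equivalent to some $\phi(b) \circ \pi_e$. So $\phi(b)$ is indecomposable, and (3) follows from Proposition~\ref{propn:indec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Corollary~\ref{cor:complete} and Proposition~\ref{propn:faithful}, the functor $F$ is fully faithful and essentially surjective as a functor to the subcategory in the statement. Equivalences are equifibered, so the fibre of $\Comp_n^{\simeq} \to \Cat_{(\infty,n)}^{\simeq}$ at a free object is contractible. The generators are described by Proposition~\ref{propn:mono}, and the last claim is part of Theorem~\ref{thm:slice}.
\end{proof}

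\section{From cell attachments to $\infty$-operads}\label{sec:operads}

In this last section we fix the cells below dimension $n$ and vary those of dimension $n$. We prove Theorem~\ref{thm:D} in \S\ref{sec:analytic}, and revisit the Eckmann--Hilton argument in \S\ref{sec:EH}.

\subsection{The analytic monad of top-dimensional cells}\label{sec:analytic}

Recall that a monad on $\cS_{/X}$ is \emph{analytic} if it preserves sifted colimits and weakly contractible limits, and its unit and multiplication are cartesian transformations. A \emph{pinned} $\infty$-operad is an $\infty$-operad $\cO$ with an essentially surjective map from a space $X$ to its $\infty$-groupoid of colours. We use the following result.

\begin{thm}[{Haugseng \cite[Theorem A]{HauLawvere}}]\label{thm:haugseng}
Taking a pinned $\infty$-operad to the monad of the monadic functor $\Alg_{\cO}(\cS) \to \cS_{/X}$ gives an equivalence between pinned $\infty$-operads and analytic monads.
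\end{thm}

\begin{notation}
Fix $A \in \Seg(\Theta_{n-1})$, which we also view as an $(n-1)$-skeletal object of $\cC$. Let $\cC_A$ be the fibre of $\Seg(\Theta_n) \to \Seg(\Theta_{n-1})$ at $A$, and put $Q = \Par_n(A)$. The functor
\[ V \colon \cC_A \to \cS_{/Q}, \qquad B \mapsto B_n, \]
has the left adjoint $K \mapsto A[K]$, by Observation~\ref{obs:skeleta}. We denote the resulting monad by $M_A$.
\end{notation}

\begin{propn}\label{propn:analytic}
The functor $V$ is monadic, and $M_A$ is analytic.
\end{propn}

\begin{proof}
The Segal condition shows that $V$ is conservative. Let $B$ be any presheaf on $\Theta_n$ that restricts to $A$. Then $B(\Sp\,\theta)$ lies over the space of maps from the $(n-1)$-skeleton of $G_\theta$ to $UA$, which does not depend on $B$. Its fibres are finite products of fibres of $B_n \to Q$. Sifted colimits of spaces commute with finite products and with taking fibres. So a sifted colimit of objects of $\cC_A$, formed in presheaves, again lies in $\cC_A$. Hence $V$ preserves sifted colimits, and it is monadic by \cite[Theorem 4.7.3.5]{HA}.

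Now consider a map $K' \to K$ over $Q$, and put $B = A[K]$ and $B' = A[K']$. By Proposition~\ref{propn:attach}, the map $B' \to B$ is equifibered and corresponds to the pair $(A,K')$. In particular $K' \simeq K \times_{B_n} B'_n$, so the unit is cartesian.

The pullback of $B' \to B$ along the counit $A[B_n] \to B$ is equifibered over $A[B_n]$, and corresponds to the pair $(A,B'_n)$. By Proposition~\ref{propn:attach} again, the square of counits
\[
\begin{tikzcd}
A[B'_n] \arrow{r} \arrow{d} & B' \arrow{d} \\
A[B_n] \arrow{r} & B
\end{tikzcd}
\]
is therefore cartesian. Taking $n$-cells shows that the multiplication is cartesian.

Finally, take $K = Q$. The functor $\cS_{/Q} \to \Eqf(A[Q])$ given by $K' \mapsto (A,K')$ is right adjoint to $(A',K') \mapsto K'$, since $A$ is terminal in $\Eqf(A)$. The inclusion of $\Eqf(A[Q])$ in $\cC_{/A[Q]}$ also preserves limits, as does taking $n$-cells. Thus $M_A$ preserves all limits as a functor to the slice over $M_A(Q)$, and so it preserves weakly contractible limits.
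\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Proposition~\ref{propn:analytic} and Theorem~\ref{thm:haugseng} give a pinned $\infty$-operad $\cO_A$ with $\cC_A \simeq \Alg_{\cO_A}(\cS)$ over $\cS_{/Q}$. For $A = *$, the $\infty$-category $\cC_A$ is equivalent over $\cS$ to that of $\mathbb{E}_n$-monoids, by the comparison with $n$-fold Segal spaces \cite{HauTheta} and additivity \cite[Theorem 5.1.2.2]{HA}. So $M_*$ is the monad of $\mathbb{E}_n$, and Theorem~\ref{thm:haugseng} gives $\cO_* \simeq \mathbb{E}_n$.
\end{proof}

\subsection{The Eckmann--Hilton argument}\label{sec:EH}

We end by showing how Theorem~\ref{thm:A} accommodates the generators that cause the failure in the strict setting. Let $T$ be the terminal $\omega$-computad. It has one generator in each of the dimensions $0$ and $1$, so $K_2(T) \simeq \mathbb{N} \times \mathbb{N}$. We call the point $z = (0,0)$ the \emph{scalar}.

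\begin{example}
The fibre of $\Par_2(FC) \to \mathbb{N} \times \mathbb{N}$ at $z$ is the space of parallel pairs of identity 1-cells, which is $\Map(S^1,K_0(C))$. Hence $\partial c_z$ is the 0-computad $S^1$, and the shape of a scalar has a circle of objects. This is the sphere in Theorem~\ref{thm:A}(iii). It also shows why we must allow spaces of generators rather than sets.
\end{example}

\begin{example}
Let $C$ have one object, no 1-dimensional generators, two scalars $a$ and $b$, and one 3-dimensional generator from $a \cdot b$ to the identity. Let $q \in K_3(T)$ be the shape of this generator. By \eqref{eq:plex} we have $K_3(C \times C) \simeq \Omega_q K_3(T)$.

The subcomputad of $T$ that consists of the object and the scalar generates the free $\mathbb{E}_2$-monoid $\coprod_k \mathrm{Conf}_k(\mathbb{R}^2)/\Sigma_k$. This is a union of components of $(FT)_2$ by Corollary~\ref{cor:trunc}. So the component of $q$ in $K_3(T)$ is $\mathrm{Conf}_2(\mathbb{R}^2)/\Sigma_2 \simeq S^1$, and $C \times C$ has one 3-dimensional generator for each braid on two strands. The product of the corresponding strict computads retains only the two underlying permutations.
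\end{example}

\begin{thebibliography}{DFMRV24}

\bibitem[AF18]{AF} D.~Ayala and J.~Francis, \emph{Flagged higher categories}, Contemp. Math. 718 (2018).

\bibitem[AF20]{AFfib} D.~Ayala and J.~Francis, \emph{Fibrations of $\infty$-categories}, Higher Structures 4 (2020).

\bibitem[BS22]{BS} S.~Barkan and J.~Steinebrunner, \emph{The equifibered approach to $\infty$-properads}, arXiv:2211.02576.

\bibitem[Bat02]{Batanin} M.~Batanin, \emph{Computads and slices of operads}, arXiv:math/0209035.

\bibitem[Ber02]{Berger} C.~Berger, \emph{A cellular nerve for higher categories}, Adv. Math. 169 (2002).

\bibitem[BLR]{BLR} T.~Blom, F.~Loubaton, and J.~Ruit, \emph{Day convolution for algebraic patterns}, preprint.

\bibitem[Bur93]{Burroni} A.~Burroni, \emph{Higher-dimensional word problems with applications to equational logic}, Theoret. Comput. Sci. 115 (1993).

\bibitem[Cam23]{Campion} T.~Campion, \emph{An $(\infty,n)$-categorical pasting theorem}, arXiv:2311.00200.

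\bibitem[CJ95]{CJ} A.~Carboni and P.~Johnstone, \emph{Connected limits, familial representability and Artin glueing}, Math. Structures Comput. Sci. 5 (1995); corrigenda, ibid. 14 (2004).

\bibitem[Che13]{Cheng} E.~Cheng, \emph{A direct proof that the category of 3-computads is not cartesian closed}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 54 (2013).

\bibitem[CH21]{CH} H.~Chu and R.~Haugseng, \emph{Homotopy-coherent algebra via Segal conditions}, Adv. Math. 385 (2021).

\bibitem[DFMRV24]{DFMRV} C.~Dean, E.~Finster, I.~Markakis, D.~Reutter, and J.~Vicary, \emph{Computads for weak $\omega$-categories as an inductive type}, Adv. Math. 450 (2024).

\bibitem[GKT18]{GKT} I.~G\'alvez-Carrillo, J.~Kock, and A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion I: basic theory}, Adv. Math. 331 (2018).

\bibitem[GHK22]{GHK} D.~Gepner, R.~Haugseng, and J.~Kock, \emph{$\infty$-operads as analytic monads}, Int. Math. Res. Not. (2022), arXiv:1712.06469.

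\bibitem[Gue20]{Guetta} L.~Guetta, \emph{Polygraphs and discrete Conduch\'e $\omega$-functors}, Higher Structures 4 (2020).

\bibitem[HK22]{HK} P.~Hackney and J.~Kock, \emph{Culf maps and edgewise subdivision}, arXiv:2210.11191.

\bibitem[HORR23]{HORR} P.~Hackney, V.~Ozornova, E.~Riehl, and M.~Rovelli, \emph{An $(\infty,2)$-categorical pasting theorem}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[HMZ08]{HMZ} V.~Harnik, M.~Makkai, and M.~Zawadowski, \emph{Computads and multitopic sets}, arXiv:0811.3215.

\bibitem[Hau18a]{HauSpans} R.~Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. 289 (2018).

\bibitem[Hau18b]{HauTheta} R.~Haugseng, \emph{On the equivalence between $\Theta_n$-spaces and iterated Segal spaces}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem[Hau23]{HauLawvere} R.~Haugseng, \emph{From analytic monads to $\infty$-operads through Lawvere theories}, arXiv preprint, January 2023.

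\bibitem[Hen19]{Henry} S.~Henry, \emph{Non-unital polygraphs form a presheaf category}, Higher Structures 3 (2019).

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Mak05]{Makkai} M.~Makkai, \emph{The word problem for computads}, manuscript, 2005.

\bibitem[MZ08]{MZ} M.~Makkai and M.~Zawadowski, \emph{The category of 3-computads is not cartesian closed}, J. Pure Appl. Algebra 212 (2008).

\bibitem[Rez10]{Rezk} C.~Rezk, \emph{A Cartesian presentation of weak $n$-categories}, Geom. Topol. 14 (2010).

\bibitem[Str76]{Street} R.~Street, \emph{Limits indexed by category-valued 2-functors}, J. Pure Appl. Algebra 8 (1976).

\end{thebibliography}

\end{document}
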